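\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{exa}{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fract}{Fract}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\by}{\mathbf y}
\newcommand{\bB}{\mathbf B}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\mc}{\mathsf c}
\newcommand{\md}{\mathsf d}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\mathbin{\square}}
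\newcommand{\tq}{\otimes^q}

\begin{document}
\title[Quantum Bruhat cell translates]{Prime ideals of quantum Bruhat cell translates and their inclusions, for an arbitrary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For transcendental $q$ in characteristic zero, Gorelik stratified the prime spectra of the quantum Bruhat cell translates $S^w$, $\check S^w$ and an open part of the spectrum of the quantum base affine space $R^+$. We extend her theorem to every field, to every $q\ne0$, roots of unity of all orders included, and to the whole of $\Spec R^+$. Each stratum is a finite union of spectra of explicit Laurent polynomial rings.

We then find the inclusions between primes of different strata. This determines the topology of the three spectra unless $q$ is a root of unity of even order. In that case the inclusions are determined up to an action of $\Z_2^l$.
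\end{abstract}
\maketitle

\section{Introduction}

This paper concerns three algebras attached to a semisimple Lie algebra $\fg$ of rank $l$ with Weyl group $W$. They are the quantum base affine space $R^+$, the quantum translate $S^w$, $w\in W$, of the open Bruhat cell, and its skew-product $\check S^w=S^w\#\check T$ with the weight torus.

Continuing work of Joseph \cite{J}, Gorelik \cite{G} divided $\Spec S^w$ and $\Spec\check S^w$ into strata indexed by the pairs $y\le w\le z$. She divided an open set $\Spec_+R^+\subset\Spec R^+$ into strata indexed by the pairs $y\le z$. She proved that each stratum has a least element and that closures follow the Bruhat order. She also proved that the strata of $\check S^w$ and $R^+$ are spectra of Laurent polynomial rings modulo $\Z_2^l$. Her field has characteristic zero and her $q$ is transcendental.

More is known when $q$ is not a root of unity. Goodearl and Letzter \cite{GL} showed that strata of this kind are spectra of Laurent polynomial rings. Their ranks for quantum Schubert cells were found in \cite{BCL,Y2}. Yakimov \cite{Y1} listed the torus invariant primes of the quantum partial flag varieties, which account for the rest of $\Spec R^+$. His Conjecture~1.2 predicts their inclusions, and was proved for Grassmannians in \cite{LLN}. Brown and Goodearl \cite{BG2} conjectured that inclusions between different strata are governed by homomorphisms between central subalgebras.

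At a root of unity there are usually infinitely many invariant primes, and Gorelik's eigenvalue arguments break down. De Concini, Kac and Procesi \cite{DKP} and Panov \cite{P} computed dimensions of simple modules over quantum solvable algebras under restrictions on the order of $q$. Azumaya loci of quantum cluster algebras at odd orders are studied in \cite{MNTY}. Tanisaki \cite{T} obtained an affine covering of the quantum flag manifold at roots of unity.

Here the field and the order $N\le\infty$ of $q$ are arbitrary. We divide all of $\Spec R^+$ into strata $X_I(y,z)$, where $I$ is a set of simple roots, $z\in W^I$ and $y\le z$. Their closure relations do not depend on $q$ and are those predicted by Yakimov (Proposition~\ref{closure}). For $N=\infty$ each stratum is the spectrum of the group algebra of an explicit lattice. For $N<\infty$ it is a finite union of such spectra, built from Deodhar's subexpressions, and we obtain the dimensions of all simple modules. For odd $N$ it is the spectrum of an Azumaya algebra. These results, together with those for $S^w$ and $\check S^w$, form Theorem~\ref{main}.

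In Section~\ref{incl} we decide when one prime contains another. Theorem~\ref{glue} gives a criterion of the kind proposed in \cite{BG2}, valid at roots of unity as well. For $\Spec_+R^+$ and good $N$ it reduces to a statement about the classical base affine space and the roots attached to the two Bruhat intervals (Corollary~\ref{explicit}).

One case is left incomplete. For even $N$ up to $2^l$ primes of a stratum can meet its centre in the same ideal. The criterion then says whether one of them lies in a given prime, but not which one. Example~\ref{even} shows that no criterion using only the centre can say more.

The recursion of Section~\ref{rankone} quantizes that of Deodhar \cite{De}, and reduction to $SL_2$ is a basic method of \cite{J}. For $N=\infty$ quantum tori like ours also arise from Cauchon's deletion of derivations, see \cite{LY}. Lemma~\ref{constant} is a variant of a multiplicative property of the dual canonical basis proved by Kimura \cite{Ki}.

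\section{The rings $R^+$, $S^w$ and $\check S^w$}

\subsection{}\label{rings}
Let $K$ be a field and $q\in K^*$ an element of order $N\le\infty$. Let $\pi=\{\alpha_1,\dots,\alpha_l\}$ be the simple roots, $\omega_i$ the fundamental weights and $\rho$ their sum. Write $Q$, $P$, $P^+$ for the root lattice, the weight lattice and the dominant weights. Short roots have $(\alpha,\alpha)=2$, and $|w|$ is the length of $w$. For $I\subseteq\pi$ set $Q_I=\Z I$, $P_I=P\cap I^\perp$ and $P_I^+=P_I\cap P^+$. Let $W^I$ be the set of shortest representatives of $W/W_I$.

Let $U$ be Lusztig's divided power algebra \cite{L} specialized to $(K,q)$, with
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
Let $V(\la)$ be the Weyl module, $\bB(\la)$ its canonical basis and $\xi_{w\la}\in\bB(\la)$ the element of weight $w\la$. Put
$$R=R^+=\bigoplus_{\la\in P^+}R(\la),\qquad R(\la)=V(\la)^*.$$
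The product is transposed to the map $\iota:V(\la+\mu)\to V(\la)\otimes V(\mu)$ with $\iota(\xi_{\la+\mu})=\xi_\la\otimes\xi_\mu$. Under the hypotheses of \cite{G} this is the ring studied there, up to the choice of conventions.

A form $f\in R(\la)$ supported on $V(\la)_\eta$ is called homogeneous, with $\deg f=\la$ and $\wt f=\eta$. Let $c_w^\la$ be the element of the dual basis corresponding to $\xi_{w\la}$.

\subsection{}\label{bases}
We use the following facts, from \cite[Sect.~3--4]{Ka} and \cite[Ch.~27]{L}.

(B1) The Demazure modules $V_w^\pm(\la)=U^\pm\xi_{w\la}$ are spanned by subsets $\bB_w^\pm(\la)\subseteq\bB(\la)$ independent of $(K,q)$. Their inclusions follow the Bruhat order on $W\la$. If $s_iw<w$, then $V_w^+(\la)$ is stable under the $E_i^{(n)},F_i^{(n)}$ and $\bB_w^+(\la)$ is a union of $i$-strings. Each of these strings lies in $\bB^+_{s_iw}(\la)$ or meets it in its top element only. If $s_iw>w$, the opposite statements hold for $V^-_w(\la)$.

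(B2) For each $i$, the module $V(\la)$ has a filtration stable under the $E_i^{(n)},F_i^{(n)}$ and spanned by unions of $i$-strings. Each factor is a Weyl module for $\mathfrak{sl}_2$ with a single string as its basis.

(B3) The map $\iota$ sends distinct elements of $\bB(\la+\mu)$ to distinct elements
$$b_1\diamond b_2\in b_1\otimes b_2+\sum_{\wt b_2'>\wt b_2}K\,b_1'\otimes b_2'$$
of the canonical basis of the tensor product. The rule $b\mapsto(b_1,b_2)$ is independent of $(K,q)$.

It follows that $R(\la)R(\mu)=R(\la+\mu)$ and $c_w^\la c_w^\mu=c_w^{\la+\mu}$. The subspaces $Q(w)^\pm=\bigoplus_\la V_w^\pm(\la)^\perp$ are ideals.

The Chevalley involution induces an antiautomorphism of $R$, which we call the \emph{flip}. It preserves the dual basis, exchanges the roles of $E_i$ and $F_i$, and sends $c_w^\la$ to $c_{ww_0}^{-w_0\la}$ and $Q(w)^\pm$ to $Q(ww_0)^\mp$.

\subsection{}\label{comm}
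The braiding \cite[Ch.~32]{L} gives, for homogeneous $f,g$,
\begin{equation}\label{braid}
fg=q^{(\deg f,\deg g)-(\wt f,\wt g)}gf+\sum g'f'.
\end{equation}
Here $f',g'$ have the degrees of $f,g$, while $\wt f'>\wt f$ and $\wt g'<\wt g$. Order homogeneous bases of the $R(\omega_i)$ by the height of the weight. Then \eqref{braid} is the hypothesis of \cite[I.8.17]{BG1}, so $R$ is noetherian. We identify the primes of an Ore localization of a noetherian ring with the primes missing the Ore set \cite[2.1.16]{MR}.

By \eqref{braid}, $c_z^\la$ commutes with homogeneous elements up to powers of $q$ modulo $Q(z)^+$. So does $c_y^\la$ modulo $Q(y)^-$. Inverting these elements for all $\la\in P^+$, define for $y\le z$
$$M(y,z)=R/(Q(y)^-+Q(z)^+),\qquad A(y,z)=M(y,z)[c_y^{-1},c_z^{-1}],$$
$$C(z)=(R/Q(z)^+)[c_z^{-1}].$$
In $A(y,z)$ the elements $c_y^\la,c_z^\la$ make sense for all $\la\in P$. We grade $A(y,z)$ by $\deg$ and by
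$$\kappa(f)=y^{-1}\wt f.$$
A subscript $I$, as in $R_I$, $C_I(z)$, $A_I(y,z)$, denotes the part with degrees in $P_I$. Let $Q(y,z)$ be the kernel of $R\to A(y,z)$, and put
$$Q_I(y,z)=Q(y,z)+\sum_{\la\notin P_I}R(\la).$$

\subsection{}\label{constant}
\begin{lem}
Right multiplication by $c_z^\mu$ on $R/Q(z)^+$ sends each element of the dual basis to another one or to zero. The rule is independent of $(K,q)$, and the nonzero images are distinct. The same holds for left multiplication by $c_y^\mu$ on $R/Q(y)^-$.
\end{lem}
\begin{proof}
The transposed map is $(1\otimes c_z^\mu)\iota$. Take $b\in\bB_z^+(\la+\mu)$ with $\iota(b)=b_1\diamond b_2$. Since $\iota(b)\in V_z^+(\la)\otimes V_z^+(\mu)$, we have $\wt b_2\ge z\mu$. By (B3) the image of $b$ is $b_1$ if $b_2=\xi_{z\mu}$, and zero otherwise. The flip gives the second assertion.
\end{proof}

The direct limits $C(z)$ and $A(y,z)$ therefore inherit bases indexed independently of $(K,q)$. Consider a subspace of $R$, $C(z)$ or $A(y,z)$ defined for all $(K,q)$. Call it \emph{constant} if it is spanned by a subset of the basis which is independent of $(K,q)$. For instance $Q(y,z)$ and $Q_I(y,z)$ are constant. An inclusion between constant subspaces may be checked in the \emph{classical case} $K=\mathbb C$, $q=1$.

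\subsection{}\label{ore}
We shall see in \ref{inj} that $R$ is a domain. For fixed $\gamma$, the dimension of $V(\la)_{w(\la-\gamma)}$ is independent of $\la$ when $\la$ is large. Fix a homogeneous $f$ and $\nu\in P^+$, and take $\mu$ large. By counting dimensions, the homogeneous component containing $fc_w^\mu$ and $c_w^\mu f$ lies in both $c_w^\nu R$ and $Rc_w^\nu$. Hence the $c_w^\nu$ form an Ore set.

Put $R^w=R[c_w^{-1}]$ and let $S^w$ be its part of degree zero. Put $\check S^w=S^w\#\check T$, where $\check T=\{t^\nu\}_{\nu\in P}$ and $t^\nu f=q^{-(\nu,\wt f)}ft^\nu$.

\section{Reduction to rank one}\label{rankone}

In this section $\alpha$ is a simple root, $s=s_\alpha$, $p=q^{(\alpha,\alpha)/2}$, and $E,F$ are the corresponding generators. We assume
$$y\le z,\qquad y<y':=sy,\qquad z':=sz<z.$$
Then $y\le z'$ and $y'\le z$. Put $\beta=y^{-1}\alpha$, $M=M(y,z)$ and $n(f)=(\wt f,\alpha^\vee)$.

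If two algebras $X_1,X_2$ are graded by $\kappa$, with values in $Q$ and $P$ respectively, then $X_1\tq X_2$ denotes their tensor product with the rule $f_1f_2=q^{(\kappa f_1,\kappa f_2)}f_2f_1$.

\subsection{}\label{sl2}
Let $\cO=\cO_p(SL_2)$, with generators $\ma,\mb,\mc,\md$ and relations
$$\ma\mb=p\mb\ma,\quad \ma\mc=p\mc\ma,\quad \mb\md=p\md\mb,\quad \mc\md=p\md\mc,\quad \mb\mc=\mc\mb,$$
$$\ma\md-p\mb\mc=\md\ma-p^{-1}\mb\mc=1.$$
Put $\cO^-=\cO/(\mb)$ and $\cO^+=\cO/(\mc)$. The action of the $E^{(n)},F^{(n)}$ makes $R$ a comodule algebra, $\delta:R\to\cO\otimes R$. The ideals $Q(y)^-$ and $Q(z)^+$ are $\cO$-subcomodules, and $Q(z')^+$ is an $\cO^+$-subcomodule. The dual Weyl module $\nabla(m)$ has the basis $e_1^ke_2^{m-k}$, where
$$\delta e_1=\ma\otimes e_1+\mb\otimes e_2,\qquad \delta e_2=\mc\otimes e_1+\md\otimes e_2.$$

For $\la\in P^+$ put $m=(y\la,\alpha^\vee)$ and $m'=(z'\la,\alpha^\vee)$. The weights $z\la+\Z\alpha$ in degree $\la$ span a copy of $\nabla(m')$ in $R/Q(z)^+$. Let $g_k^\la$ correspond to $e_1^ke_2^{m'-k}$, so that $g_0^\la=c_z^\la$. In the same way let $h_k^\la\in R/Q(y)^-$ correspond to $e_1^{m-k}e_2^k\in\nabla(m)$, so that $h_0^\la=c_y^\la$.

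Give $\ma,\mc$ degree $1$ and $\mb,\md$ degree $-1$. For an algebra $X$ graded by $n$, write $\cO\bx X=\bigoplus_n\cO_n\otimes X_n$. The coaction induces algebra maps
$$\psi_1:M\to\cO^-\bx M(y,z'),\qquad \psi_2:M\to\cO\bx M(y',z'),$$
the second being used when $y'\le z'$. The formulas for $\delta e_1,\delta e_2$ give
\begin{gather}
\psi_1(g_k^\la),\ \psi_2(g_k^\la)=\ma^k\mc^{m'-k}\otimes c_{z'}^\la,\qquad \psi_2(h_k^\la)=\mb^{m-k}\md^k\otimes c_{y'}^\la,\label{gh}\\
\psi_1(h_0^\la)=\ma^m\otimes h_0^\la,\qquad \psi_1(h_1^\la)=\ma^{m-1}\mc\otimes h_0^\la+\ma^{m-2}\otimes h_1^\la.\label{hh}
\end{gather}
The antipode $S$ gives $1\otimes\bar f=\sum(S(f_{-1})\otimes1)\psi_k(f_0)$ for $f\in M$ with image $\bar f$. Taking homogeneous components we obtain
\begin{equation}\label{hopf}
\cO^-\bx M(y,z')=K[\ma^{-1}\mc]\,\psi_1(M),\qquad \cO\bx M(y',z')=\cO_0\,\psi_2(M).
\end{equation}

\subsection{}\label{inj}
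\begin{lem}
The map $\psi_1$ is injective.
\end{lem}
\begin{proof}
If $\psi_1(f)=0$, then $f$ vanishes on $F^{(n)}(V_y^-\cap V_{z'}^+)$ for all $n$. By (B1) and (B2), $V_y^-\cap V_z^+$ is filtered by Weyl modules whose generators lie in $\bB_y^-\cap\bB_{z'}^+$. So $f$ vanishes on $V_y^-\cap V_z^+$.
\end{proof}

The ring $\cO^-\bx X$ is a skew polynomial ring over $X$. Taking $y=e$, we see by induction that every $R/Q(z)^+$ is a domain. So is every $R/Q(y)^-$, by the flip.

\subsection{}\label{bruhat}
The next lemma takes the place of the eigenvalue argument of \cite[5.2]{G}.

\begin{lem}
For any $z\in W$ and $\la\in P^+$ there is a product $J$ of ideals $Q(x)^+$, $x<z$, such that $JR(\la)\subseteq c_z^\la R+Q(z)^+$.
\end{lem}
\begin{proof}
For $z=e$ take the empty product. Otherwise choose $s$ with $z'=sz<z$ and put $X=R/Q(z')^+$. Let $\operatorname{Ind}X\subseteq\cO\otimes X$ be the induced comodule, that is, the equalizer of the two natural algebra maps to $\cO\otimes\cO^+\otimes X$.

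The coaction induces $\psi:R/Q(z)^+\to\operatorname{Ind}X$, which is injective by Lemma~\ref{inj}. By (B1) and (B2), each degree of $X$ has a filtration with one factor for each string of $\bB_z^+$. For a string with $r+1$ elements the factor is $\nabla(r)$ or its top line, and both induce to $\nabla(r)$. Induction is left exact, so a count of dimensions shows that $\psi$ is bijective.

Let $\prod Q(x_j)^+$ serve for $z'$. Put $J'=\prod Q(x_j^*)^+$, where $x_j^*=\max(x_j,sx_j)<z$. Then $J'R(\la)$ is an $\cO$-subcomodule whose image in $X$ lies in $c_{z'}^\la X$. Also $\psi(Q(z')^+)\subseteq\mc\cO\otimes X$. Put $J=(Q(z')^+)^{m'}J'$. For $f\in JR(\la)$ we get
$$\psi(f)=(\mc^{m'}\otimes c_{z'}^\la)\,\chi=\psi(c_z^\la)\,\chi,\qquad \chi\in\cO\otimes X.$$
The image $\mc^{m'}\otimes\ma^{m'}\otimes c_{z'}^\la$ of $\psi(c_z^\la)$ in $\cO\otimes\cO^+\otimes X$ is not a zero divisor. Hence $\chi\in\operatorname{Ind}X$, and $f\in c_z^\la R+Q(z)^+$.
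\end{proof}

\subsection{}\label{chart1}
Define elements of degree zero in $A(y,z)$ by
$$u=g_1^\rho\,c_z^{-\rho},\qquad v=p\,c_y^{-\rho}h_1^\rho,\qquad \Omega=uv-1.$$
They have $\kappa(u)=\beta$ and $\kappa(v)=-\beta$.

\begin{prop}
The powers of $u$ form a left Ore set, and
$$A(y,z)\subseteq A(y,z)[u^{-1}]\cong K[u^{\pm1}]\tq A(y,z').$$
The isomorphism preserves $\deg$, $\kappa$ and the $c_y^\la$. Moreover
\begin{equation}\label{weyl}
vu-1=p^2(uv-1).
\end{equation}
\end{prop}
\begin{proof}
By \eqref{gh} and \eqref{hh}, $\psi_1$ extends to a map $A(y,z)\to\cO^-[\mc^{-1}]\bx A(y,z')$. If $f\in M$ is in its kernel, then $\psi_1(f)$ is killed by some $1\otimes c_y^\la c_{z'}^\la$. So $\psi_1(c_y^\la c_z^\la f)=0$ before localization, and $f$ vanishes in $A(y,z)$ by Lemma~\ref{inj}. Thus the extension is injective.

It sends $u$ to $\ma\mc^{-1}\otimes1$. Put $j(f)=\ma^{n(f)}\otimes f$. Then $uj(f)=p^{n(f)}j(f)u$, so the target is $K[u^{\pm1}]\tq A(y,z')$. We have $j(c_y^\la)=\psi_1(c_y^\la)$ and $j(c_{z'}^\la)\in K^*u^{m'}\psi_1(c_z^\la)$. Together with \eqref{hopf}, this shows that every element of the target has the form $u^{-n}\psi_1(f)$.

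Finally \eqref{hh} gives $\psi_1(v)=u^{-1}+j(\bar v)$, where $\bar v=pc_y^{-\rho}h_1^\rho\in A(y,z')$. Since $n(\bar v)=-2$, relation \eqref{weyl} follows.
\end{proof}

\subsection{}\label{theta}
\begin{prop}
There is an isomorphism $A(y,z')\cong A(y',z)$ which preserves $\deg$ and $\kappa$ and sends $c_y^\la$ to $c_{y'}^\la$.
\end{prop}
\begin{proof}
Let $M^\uparrow\subseteq M$ be the subalgebra of all $f$ with $f\circ F^{(n)}=0$ for $n>0$. Define $M^\downarrow$ likewise with $E$. On $M^\uparrow$ we have $\psi_1(f)=\ma^{n(f)}\otimes\bar f$. So $M^\uparrow$ embeds in $M(y,z')$, and it contains $c_y^\la$ and $c_{z'}^\la$.

Let $\bar f\in M(y,z')$ be homogeneous. By \eqref{hopf},
$$\ma^{n(\bar f)}\otimes\bar f=\sum_{k\le r}(\ma^{-1}\mc)^k\psi_1(f_k).$$
Choose $\la$ with $m'\ge r$ and multiply on the left by $\ma^{m'}\otimes c_{z'}^\la$. By \eqref{gh} the result $\ma^{m'+n(\bar f)}\otimes c_{z'}^\la\bar f$ equals $\psi_1(g)$ for some $g\in M$. As $\psi_1$ is an injective map of $\cO^-$-comodules, $g\in M^\uparrow$. Therefore $M^\uparrow[c_y^{-1},c_{z'}^{-1}]=A(y,z')$. The flip gives $M^\downarrow[c_{y'}^{-1},c_z^{-1}]=A(y',z)$.

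The map $f\mapsto f\circ E^{(n(f))}$ is a bijection $M^\uparrow\to M^\downarrow$, inverted by the same divided power of $F$. It is multiplicative, by the formula $\Delta E^{(n)}=\sum_{a+b=n}p^{ab}E^{(a)}K_\alpha^b\otimes E^{(b)}$. It reflects weights by $s$ and sends $c_y^\la,c_{z'}^\la$ to $c_{y'}^\la,c_z^\la$. Localizing it gives the isomorphism.
\end{proof}

\subsection{}\label{domain}
Since $A(e,e)=K[P]$, the last two propositions and induction on $|z|$ give the following for every pair $y\le z$.

\begin{cor}
The ring $A(y,z)$ is a nonzero domain. An iterated localization of it is a quantum torus of rank $l+|z|-|y|$. If $N<\infty$ these localizations are central, because $u^N$ is central at each step.
\end{cor}

\subsection{}\label{chart2}
Let $\cW_\beta$ be the algebra generated by $u,v,\Omega^{-1}$ subject to \eqref{weyl}. That relation alone implies
\begin{equation}\label{powers}
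\Omega u=p^2u\Omega,\quad v\Omega=p^2\Omega v,\quad vu^n-p^{2n}u^nv=(1-p^{2n})u^{n-1},
\end{equation}
and $u^nv^n=\prod_{k=0}^{n-1}(1+p^{-2k}\Omega)$. If $p^2$ has finite order $\ell$, then
\begin{equation}\label{cover}
u^\ell v^\ell=1-(-\Omega)^\ell.
\end{equation}

\begin{prop}
(i) If $y'\not\le z'$, then $\Omega=0$ in $A(y,z)$.

(ii) If $y'\le z'$ and $N<\infty$, then $\Omega^\ell$ is central and
$$A(y,z)[\Omega^{-\ell}]\cong\cW_\beta\tq A(y',z').$$
The isomorphism preserves $\deg$ and $\kappa$ and sends $c_y^\la$ to $c_{y'}^\la$.
\end{prop}
\begin{proof}
(i) Take $\la=\rho$. In the domain $R/Q(y)^-$, the elements $(h_1^\rho)^m$ and $c_y^{(m-1)\rho}c_{y'}^\rho$ lie in the same one-dimensional weight space. Since $c_{y'}^\rho\in Q(z')^+$, the element $h_1^\rho$ is nilpotent in the domain $A(y,z')$. So $\bar v=0$ and $\psi_1(v)=u^{-1}$.

(ii) By Proposition~\ref{chart1}, $u^\ell f=p^{\ell n(f)}fu^\ell$, where $p^\ell=\pm1$. The flip exchanges $u$ and $v$ up to scalars, so the same holds for $v^\ell$. By \eqref{cover}, $\Omega^\ell$ is central.

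By \eqref{gh}, $\psi_2$ extends to a map $A(y,z)\to\cO[\mb^{-1},\mc^{-1}]\bx A(y',z')$ with
$$u\mapsto\ma\mc^{-1},\qquad v\mapsto p\mb^{-1}\md,\qquad\Omega\mapsto(p\mb\mc)^{-1}.$$
The elements $u^k\Omega^r$, $v^k\Omega^r$ span $\cW_\beta$ and map to a basis of $\cO[\mb^{-1},\mc^{-1}]_0$. Embedding $A(y',z')$ by $f\mapsto\mb^{-n(f)}\otimes f$ therefore identifies the target with $\cW_\beta\tq A(y',z')$.

After $\Omega^\ell$ is inverted, the map is onto by \eqref{gh} and \eqref{hopf}. By Corollary~\ref{domain} both sides have Gelfand--Kirillov dimension $l+|z|-|y|$. The source is a domain, so the kernel is zero.
\end{proof}

\section{Decomposition of the three spectra}

We often use the fact that the largest homogeneous ideal inside a prime is prime \cite[3.1]{G}.

\subsection{}\label{decomp}
Let $I\subseteq\pi$, $z\in W^I$ and $y\le z$. Let $X_I(y,z)$ be the set of inverse images of the primes of $A_I(y,z)$ under $R\to R_I\to A_I(y,z)$.

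\begin{prop}
One has $\Spec R^+=\coprod X_I(y,z)$. The set $X_I(y,z)$ is homeomorphic to $\Spec A_I(y,z)$. Its least element is the completely prime ideal $Q_I(y,z)$.
\end{prop}
\begin{proof}
Let $\fp$ be prime and put $I=\{\alpha_i\mid R(\omega_i)\subseteq\fp\}$. Then $R(\la)\subseteq\fp$ exactly when $\la\notin P_I$. Choose $z$ minimal with $Q(z)^+\subseteq\fp$. This inclusion depends only on $zW_I$, so $z\in W^I$. By Lemma~\ref{bruhat}, $c_z^\la\notin\fp$ for all $\la\in P_I^+$. These two properties determine $z\in W^I$, by (B1).

Localize the image of $R_I$ in $C(z)$ at the $c_z^\la$, $\la\in P_I^+$. The result is a constant subspace of $C_I(z)$. In the classical case it is all of $C_I(z)$, since the Schubert cell of $z\in W^I$ projects isomorphically onto its image in the partial flag variety. So the two always coincide, and $\fp$ corresponds to a prime of $C_I(z)$.

Let $\fp_0$ be the largest homogeneous ideal in that prime. The ring $C(z)$ is an iterated skew Laurent extension of $C_I(z)$, so $\fp_0C(z)$ is prime. Its inverse image in $R$ contains no $R(\la)$. By the first paragraph and the flip, there is a unique $y$ such that it contains $Q(y)^-$ and no $c_y^\la$. Since $c_y^\rho\notin Q(z)^+$, we have $y\le z$.

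Equivalently, our prime of $C_I(z)$ contains $Q(y)^-C(z)\cap C_I(z)$ and no $c_y^\la c_z^{-\la}$. The corresponding localized quotient of $C_I(z)$ is $A_I(y,z)$, which is a domain by Corollary~\ref{domain}.
\end{proof}

The strata with $I=\emptyset$ make up $\Spec_+R^+$.

\subsection{}\label{closure}
\begin{prop}
Let $I\subseteq\pi$ and $y\le z$ be arbitrary, and let $X_{I'}(y',z')$ be a stratum. The following are equivalent.

(a) $Q_I(y,z)\subseteq Q_{I'}(y',z')$.

(b) Some prime of $X_{I'}(y',z')$ contains $Q_I(y,z)$.

(c) $I\subseteq I'$, and there is $x\in W_{I'}$ with $y\le y'x$ and $z'x\le z$.
\end{prop}
\begin{proof}
Condition (a) is independent of $(K,q)$. Condition (b) fails exactly when $Q_I(y,z)$ generates the unit ideal of $A_{I'}(y',z')$. This says that some basis element $c_{y'}^\la c_{z'}^{-\la}$ of $C(z')$ lies in the constant subspace
$$Q(y')^-C(z')+\sum_{\mu\in P^+_{I'}}(Q_I(y,z)\cap R_{I'})\,c_{z'}^{-\mu}.$$
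So we may work in the classical case. There the result is essentially that of \cite{R,GY}, and we recall the argument.

We may assume $I\subseteq I'$, as all three conditions fail otherwise. The ideal $Q(y,z)$ defines the Richardson variety $\mathcal R=\overline{B^-yB/B}\cap\overline{BzB/B}$. A closed point of $X_{I'}(y',z')$ lies over the projection to the partial flag variety of some flag $\phi\in B^-y'B/B\cap Bz'B/B$. It is a zero of $Q_I(y,z)$ exactly when the fibre of the projection through $\phi$ meets $\mathcal R$.

The flags in relative position $x\in W_{I'}$ to $\phi$ lie in $Bz'xB/B$. Each lies in $B^-y'x'B/B$ for some $x'\le x$, and the value $x'=x$ occurs. Since $z'x'\le z'x$, the fibre meets $\mathcal R$ exactly when (c) holds. This is true for every $\phi$, so (a), (b) and (c) are equivalent.
\end{proof}

Thus the strata are locally closed and their closures are unions of strata. The case $I=I'$, $N=\infty$ is Conjecture~1.2 of \cite{Y1}.

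\subsection{}\label{translate}
Let $y\le w\le z$. The element $d_w=c_y^{-\rho}c_w^\rho$ of $A_\pi(y,z)$ is nonzero, because $Q(y,z)\subseteq Q(w,w)$. Its powers form an Ore set, by \ref{ore}. There are natural maps
$$S^w\to A_\pi(y,z)[d_w^{-1}],\qquad \check S^w\to A_\pi(y,z)[d_w^{-1}]\#\check T\cong A(y,z)[d_w^{-1}],$$
where the isomorphism sends $t^{y\nu}$ to $c_y^\nu$. Let $Y_w(y,z)$ and $X_w(y,z)$ be the sets of inverse images of primes under the two maps.

\begin{prop}
One has
$$\Spec S^w=\coprod_{y\le w\le z}Y_w(y,z),\qquad \Spec\check S^w=\coprod_{y\le w\le z}X_w(y,z).$$
Each stratum is homeomorphic to the spectrum of the target of the corresponding map, and the kernel of that map is its least element. The closure of the stratum $(y,z)$ is the union of the strata $(y',z')$ with $y\le y'$ and $z'\le z$.
\end{prop}
\begin{proof}
Let $\fp$ be a prime of either ring. The weight vectors in $\fp\cap S^w$ span a prime $\fp_0$ of $S^w$. We show as in \cite[5.1]{G} that $\fp_0$ is stable under conjugation by $c_w^\nu$, $\nu\in P^+$.

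Take $f\in R(\nu)$ of minimal weight with $a=c_w^{-\nu}f\notin\fp_0$. Let $L$ be the sum of the lower weight spaces of $R(\nu)$. By \eqref{braid}, $RL=LR$. So $R^wL$ is a two-sided ideal, and its part of degree zero lies in $\fp_0$. Using \eqref{braid} again,
$$ah\in q^{\Z}(c_w^{-\nu}hc_w^\nu)a+\fp_0$$
for every weight vector $h\in S^w$. Thus $a$ is normal, hence regular, modulo $\fp_0$, and the stability follows.

Therefore $R^w\fp_0\cap R$ is a homogeneous prime of $R$ containing no $c_w^\la$. It lies in a unique $X_\emptyset(y,z)$, and $y\le w\le z$ by (B1). Equivalently, $\fp$ contains the part of degree zero of $(Q(y)^-+Q(z)^+)R^w$ and none of the elements $c_w^{-\la}c_y^\la$, $c_w^{-\la}c_z^\la$. These elements are normal modulo that ideal, and the localized quotients are the targets above. The closures are given by Proposition~\ref{closure}.
\end{proof}

\section{The structure of a stratum}

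We use the standard facts on a quantum torus with lattice of monomials $\Gamma$. Its centre is the Laurent polynomial ring $K[\Gamma_0]$ on the central monomials, and every ideal is generated by central elements. If $[\Gamma:\Gamma_0]$ is finite, the torus is Azumaya of degree $[\Gamma:\Gamma_0]^{1/2}$.

Fix a stratum. Write $A=A_I(y,z)$, let $Z$ be its centre, and put $\sigma=y^{-1}z$.

\subsection{}\label{paths}
Fix a reduced expression $z=s_{i_1}\cdots s_{i_r}$. A \emph{path} is a sequence $\by=(y_0,\dots,y_r)$ with $y_0=y$, $y_r=e$ and $y_k\in\{y_{k-1},s_{i_k}y_{k-1}\}$, in which $y_k=y_{k-1}$ is allowed only if $s_{i_k}y_{k-1}>y_{k-1}$. These are the distinguished subexpressions of \cite{De}, read from the right. Put
$$C=\{k\mid y_k=y_{k-1}\},\qquad D=\{k\mid y_k>y_{k-1}\},$$
$$\beta_k=y_{k-1}^{-1}\alpha_{i_k},\qquad q_k=q^{(\beta_k,\beta_k)/2}.$$
Exactly one path has $D=\emptyset$. We call it the open path.

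For $k\in D$ let $\cW_k=\cW_{\beta_k}$, with generators $u_k,v_k,\Omega_k^{-1}$. For $k\in C$ let $\cW_k=K[u_k^{\pm1}]$, with $\kappa(u_k)=\beta_k$ and $v_k=u_k^{-1}$. For the other $k$ let $\cW_k=K$. Define the \emph{chart}
$$\cB_\by=\cW_1\tq\bigl(\cW_2\tq\cdots(\cW_r\tq K[P_I])\bigr).$$
Here $K[P_I]$ has the basis $c^\la$, with $\kappa(c^\la)=\deg c^\la=\la$.

Apply Propositions \ref{chart1}, \ref{theta} and \ref{chart2} along $\by$. They preserve both gradings and invert only elements of degree zero. So $\cB_\by$ is an iterated localization of $A$ if $\by$ is open. If $N<\infty$, then $\cB_\by$ is a localization of $A$ at one central element, for every path $\by$.

\subsection{}\label{form}
The chart of the open path is a quantum torus. Renumber $C$ as $\{1,\dots,d\}$, where $d=|z|-|y|$. Then $\sigma=s_{\beta_1}\cdots s_{\beta_d}$. For a monomial $f=u_1^{n_1}\cdots u_d^{n_d}c^\nu$ put
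$$\gamma=\sum_kn_k\beta_k,\qquad\mu=\nu-\gamma,\qquad\mu_k=\mu+2\sum_{j>k}n_j\beta_j.$$
The defining relations give
\begin{equation}\label{central}
fc^\la=q^{(\gamma,\la)}c^\la f,\qquad u_kf=q_k^{(\mu_k,\beta_k^\vee)+2n_k}fu_k.
\end{equation}
The equations $2n_k=-(\mu_k,\beta_k^\vee)$ determine $n_d,\dots,n_1$ successively from $\mu$. They say that $\mu_{k-1}=s_{\beta_k}\mu_k$, and so they imply
\begin{equation}\label{gamma}
2\gamma=(\sigma-1)\mu.
\end{equation}

\subsection{}\label{generic}
Let $\varepsilon_I$ be the linear involution equal to $1$ on $P_I$ and $-1$ on $Q_I$. Using the roots of the open path, put
$$\Lambda_I(y,z)=\{\mu\in P\mid\sigma\mu=\varepsilon_I\mu,\ (\mu,\beta_k^\vee)\in2\Z\text{ for all }k\in C\}.$$

\begin{prop}
Let $N=\infty$. Then $Z\cong K[\Lambda_I(y,z)]$, and distinct monomials of $Z$ lie in distinct homogeneous components. The map $\fn\mapsto\fn A$ is a homeomorphism $\Spec Z\to\Spec A$. No prime of $A$ contains a nonzero homogeneous element.
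\end{prop}
\begin{proof}
By \eqref{powers}, an ideal containing a power of $u$ contains $1$. So no prime is lost in passing from $A$ to the open chart $\cB$.

By \eqref{central}, $f$ is central exactly when $\gamma\in Q_I$ and $2n_k=-(\mu_k,\beta_k^\vee)$ for all $k$. Given $\mu$, these equations have integral solutions exactly when all $(\mu,\beta_k^\vee)$ are even. By \eqref{gamma}, the conditions $\nu\in P_I$, $\gamma\in Q_I$ then amount to $\sigma\mu=\varepsilon_I\mu$. So the centre of $\cB$ is $K[\Lambda_I(y,z)]$.

A central monomial is determined by $\deg f=\nu$ and $\kappa f=\nu+\gamma$. Hence $\cB$, and therefore $A$, has no proper nonzero homogeneous ideal. For a central monomial $\zeta$, the ideal $\{a\in A\mid\zeta a\in A\}$ is nonzero and homogeneous, so $\zeta\in A$. Finally, $A$ and $\cB$ are obtained by tensoring $Z$ with the sum of their components in a common set of representative degrees. Thus $\fn\cB\cap A=\fn A$.
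\end{proof}

\subsection{}\label{pieces}
Assume $N<\infty$ up to the end of \ref{frob}. Let $\ell_k$ be the order of $q_k^2$. For a path $\by$ and $D'\subseteq D$, consider the quantum torus generated by
$$c^\la\ (\la\in P_I),\qquad v_k^{\pm1}\ (k\in C),\qquad v_k^{\pm\ell_k}\ (k\in D').$$
Let $\Gamma(\by,D')$ be its lattice of monomials and $\Gamma_0(\by,D')$ the central sublattice.

\begin{prop}
The space $\Spec A$ is a disjoint union of locally closed pieces homeomorphic to the spaces $\Spec K[\Gamma_0(\by,D')]$. If $K$ is algebraically closed, the simple modules belonging to the piece $(\by,D')$ have dimension
\begin{equation}\label{dim}
[\Gamma(\by,D'):\Gamma_0(\by,D')]^{1/2}\prod_{k\in D}\ell_k.
\end{equation}
\end{prop}
\begin{proof}
Follow a prime through the recursion. At a step with $s_{i_k}y_{k-1}>y_{k-1}$, the element $u_k^{\ell_k}$ is normal. If it is not in the prime, use Proposition~\ref{chart1}. Otherwise $\Omega_k^{\ell_k}$ is not in the prime, by \eqref{cover}, and Proposition~\ref{chart2}(ii) applies. Thus $\Spec A$ is the disjoint union over all paths of the spectra of the rings $\cB_\by/(u_k^{\ell_k}:k\in D)$.

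In $\cW_\beta/(u^\ell)$ we have $(-\Omega)^\ell=1$. Let $\epsilon_j$, $0\le j<\ell$, be the idempotent of $K[\Omega]$ for the eigenvalue $-p^{-2j-2}$. For $j<\ell-1$,
$$v\epsilon_j=\epsilon_{j+1}v,\qquad uv\epsilon_j=(1-p^{-2j-2})\epsilon_j,\qquad vu\epsilon_{j+1}=(1-p^{-2j-2})\epsilon_{j+1}.$$
So the $\epsilon_j$ are equivalent, and $\cW_\beta/(u^\ell)$ is the ring of $\ell\times\ell$ matrices over its corner $K[v^\ell]\epsilon_0$.

Since $\Omega_k$ commutes with the other tensor factors, $\cB_\by/(u_k^{\ell_k}:k\in D)$ is a matrix ring of size $\prod_{k\in D}\ell_k$. Its corner is generated by the $c^\la$, the $v_k^{\pm1}$ for $k\in C$, and the $v_k^{\ell_k}$ for $k\in D$. It remains to sort its primes by the set $D'$ of those $k\in D$ for which $v_k^{\ell_k}$ is not in the prime.
\end{proof}

\subsection{}\label{centre}
Let $\Z_2^l=\operatorname{Hom}(P,\{\pm1\})$ act on $A$ through the grading $\kappa$.

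\begin{prop}
(i) The ring $Z$ is a finitely generated normal domain, and $A$ is a finite $Z$-module.

(ii) If $N$ is odd, then $Z$ is smooth and $A$ is Azumaya.

(iii) If $N$ is even, each fibre of $\Spec A\to\Spec Z$ lies in one orbit of $\Z_2^l$.

(iv) For $y\le w\le z$, the ring $A[d_w^{-1}]$ is the localization of $A$ at the reduced norm of $d_w$.
\end{prop}
\begin{proof}
(i) A chart is finite over the central subalgebra generated by the $N$-th powers of its generators. It is the intersection of the quantum tori obtained by inverting one of $u_k,v_k$ for each $k\in D$, so its centre is normal.

The charts cover $\Spec A$, so their intersection is $A$ and the reduced trace maps $A$ to $Z$. The degree of $A$ divides a power of $N$, so it is nonzero in $K$. Applying the trace, we see that the central elements defining the charts generate the unit ideal of $Z$. Now (i) follows from the same statement for the charts.

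(ii) Let $k\in D$ and let $f$ be a generator of another factor. Then $u_kf=q_k^nfu_k$ and $v_kf=q_k^{-n}fv_k$ for some $n\in\Z$. Replacing each such $f$ by $\Omega_k^{n(N+1)/2}f$ splits off $\cW_k$. So $\cB_\by$ is the ordinary tensor product of the $\cW_k$, $k\in D$, and a quantum torus.

The algebra $\cW_\beta$ is free of rank $\ell^2$ over its smooth centre $K[u^\ell,v^\ell,\Omega^{-\ell}]$. Where $u^\ell\ne0$ it is a quantum torus, and where $u^\ell=0$ its fibres are matrix algebras by \ref{pieces}. So it is Azumaya.

(iii) The piece containing a prime is determined by central elements. Take a monomial $f\in\Gamma_0(\by,D')$ with $\kappa(f)\in2P$. After multiplying by powers of the $v_k^N$ we may assume $f\in\cB_\by$. For $k\in D$ it commutes with $u_k$ and $v_k$ up to even powers of $q_k$. So its product with suitable powers of the $\Omega_k$ is central, and this product maps to a nonzero multiple of $f$ in the corner ring.

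Such monomials span the invariants of $\Z_2^l$ in $K[\Gamma_0(\by,D')]$. Two primes in one fibre thus have the same contraction to these invariants, and so they are conjugate.

(iv) Since $d_w$ is homogeneous, (ii) and (iii) show that the primes of $A[d_w^{-1}]$ form a union of fibres. If the fibre over $\fn$ is one of these, then $d_w$ is invertible in $A_\fn$, so its reduced norm is not in $\fn$. The norm is thus a unit of $A[d_w^{-1}]$. It is also a multiple of $d_w$, by the Cayley--Hamilton theorem.
\end{proof}

\subsection{}\label{frob}
A superscript $(1)$ denotes the objects attached to $(K,1)$. Put
$$\mathcal G=Q/\bigl((\sigma-1)P_I+(\sigma+1)Q_I\bigr).$$

\begin{prop}
Let $N$ be odd, and prime to $3$ if $\fg$ has a factor $G_2$. Then $\Spec Z$ is a finite \'etale cover of degree $|\mathcal G/N\mathcal G|$ of the classical stratum $\Spec A^{(1)}$. The Azumaya algebra $A$ has degree
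$$\bigl(N^{|z|-|y|+l-|I|}/|\mathcal G/N\mathcal G|\bigr)^{1/2}.$$
\end{prop}
\begin{proof}
The quantum Frobenius map \cite[35.1]{L} gives surjections $V(N\la)\to V^{(1)}(\la)$, hence an algebra map $\Fr:R^{(1)}\to R$. It sends $c_w^\la$ to $c_w^{N\la}$ and respects the ideals $Q(w)^\pm$. It intertwines the coactions through the map raising $\ma,\mb,\mc,\md$ to their $N$-th powers. So it commutes with the constructions of Section~\ref{rankone}.

As $q^{N(N-1)/2}=1$, the formulas for $\psi_1,\psi_2$ and \eqref{cover} show that $\Fr$ raises $u,v,\Omega$ to their $N$-th powers. Thus $\cB_\by=A\otimes_{A^{(1)}}\cB_\by^{(1)}$, and $\Fr$ raises the generators of each chart to their $N$-th powers. In the tensor decomposition of \ref{centre}(ii), the centre of $\cB_\by$ is obtained from $\Fr\cB_\by^{(1)}$ by adjoining the central monomials of the torus factor. This extension is finite \'etale, since $N\ne0$ in $K$.

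Its degree is the number of central monomials of the open chart modulo $N$-th powers. The numbers $2$ and $(\beta_k,\beta_k)/2$ are invertible modulo $N$, so \ref{form} may be read modulo $N$. It identifies these monomials with the pairs
$$(\nu,\gamma)\in P_I/NP_I\oplus Q_I/NQ_I\quad\text{such that}\quad(\sigma-1)\nu=(\sigma+1)\gamma\ \text{ in }Q/NQ.$$
They form the kernel of a map between two groups of order $N^l$ whose cokernel is $\mathcal G/N\mathcal G$. The last assertion follows because $A$ has rank $N^{|z|-|y|+l-|I|}$ over $A^{(1)}$.
\end{proof}

\subsection{}\label{main}
Nothing in \ref{paths}--\ref{frob} uses the condition $z\in W^I$. So these results apply to $A_\pi(y,z)$ as well, and with Propositions \ref{decomp}--\ref{translate} they prove the following.

\begin{thm}
Let $K$ be any field and $q\in K^*$ any element, of order $N$.

(i) There are stratifications
$$\Spec R^+=\coprod_{I,\ z\in W^I,\ y\le z}X_I(y,z),$$
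$$\Spec\check S^w=\coprod_{y\le w\le z}X_w(y,z),\qquad\Spec S^w=\coprod_{y\le w\le z}Y_w(y,z).$$
Every stratum has a least element, which is completely prime. The closures are given by \ref{closure} and \ref{translate}, independently of $K$ and $q$.

(ii) If $N=\infty$, then $X_I(y,z)$, $X_w(y,z)$, $Y_w(y,z)$ are homeomorphic to the spectra of $K[\Lambda_I(y,z)]$, $K[\Lambda_\emptyset(y,z)]$, $K[\Lambda_\pi(y,z)]$ respectively.

(iii) If $N<\infty$, then
$$X_I(y,z)\cong\Spec A_I(y,z)=\coprod_{\by,D'}\Spec K[\Gamma_0(\by,D')].$$
The strata $X_w(y,z)$, $Y_w(y,z)$ are the open subsets of $\Spec A(y,z)$, $\Spec A_\pi(y,z)$ where the reduced norm of $d_w$ is nonzero. Over an algebraically closed field the dimensions of all simple modules are given by \eqref{dim}.

(iv) If $N$ is odd, every stratum is the spectrum of an Azumaya algebra with smooth centre.
\end{thm}

\section{Inclusions between different strata}\label{incl}

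Let $\cS$ be one of $R^+$, $S^w$, $\check S^w$. For a stratum $\tau$, attached to a pair $y\le z$, let $Q_\tau$ be its least element. Let $\cS_\tau\supseteq\cS/Q_\tau$ be the algebra of \ref{decomp} or \ref{translate} whose spectrum is $\tau$, and let $Z_\tau$ be the centre of $\cS_\tau$.

For $N<\infty$, the ring $Z_\tau$ is described in \ref{centre} and \ref{frob}. For $N=\infty$, Proposition~\ref{generic} holds for $\cS_\tau$, since by its proof inverting $d_w$ changes neither the spectrum nor the centre.

\subsection{}\label{val}
Let $\partial$ be an atom $y_1=ys_\beta$ or a coatom $z_1=zs_\beta$ of the Bruhat interval $[y,z]$, where $\beta=\beta_\partial$ is a positive root. Write $Q(\partial)$ for $Q(y_1,z)$ or $Q(y,z_1)$ respectively.

\begin{lem}
There are discrete valuations $\ord_\partial$ of $\Fract A(y,z)$ with the following properties.

(i) For each $n$, the subspace $\{\ord_\partial\ge n\}$ of $A(y,z)$ is constant.

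(ii) For an atom, $\ord_\partial c_y^\nu=(\nu,\beta^\vee)$ and $\ord_\partial c_z^\nu=0$. For a coatom, $\ord_\partial c_z^\nu=(\nu,\beta^\vee)$ and $\ord_\partial c_y^\nu=0$.

(iii) The ring $R/Q(y,z)$ consists of the elements of $A(y,z)$ with degrees in $P^+$ and all $\ord_\partial\ge0$. Its ideal $Q(\partial)$ is given by $\ord_\partial>0$.
\end{lem}
\begin{proof}
In the classical case take the orders of vanishing along the boundary divisors of the Richardson variety. That variety is normal, the sections of dominant line bundles on it extend to $G/B$, and (ii) is the Chevalley formula. For these facts see \cite{BL}. They give (ii) and (iii) classically.

Now let $(K,q)$ be arbitrary. By the flip it is enough to construct $\ord_\partial$ for an atom. By \cite[Lemma~1.7]{Dy}, applied to $w_0y$, the positive roots $\beta$ with $|ys_\beta|=|y|+1$ span extreme rays of the cone generated by $\{\beta>0\mid y\beta>0\}$. So some $\nu\in P$ is orthogonal to $\beta_\partial$ and positive on the roots of the other atoms. Put
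$$a=c_y^\nu c_z^\la,\qquad t=c_y^{\nu'},$$
where $\la$ and $\la+\nu$ are regular dominant and $(\nu',\beta_\partial^\vee)=1$. Both are basis elements, and multiplication by either permutes the basis up to scalars.

Classically $a$ lies in $R/Q(y,z)$ but not in $Q(\partial)$, and $A_\partial=(R/Q(y,z))[a^{-1}]$ is the subring $\{\ord_\partial\ge0\}$. Hence classically
$$tA_\partial=Q(\partial)A_\partial,\qquad\bigcup_nt^{-n}A_\partial=A(y,z),\qquad\bigcap_nt^nA_\partial=0.$$
The assertion on $a$ and these three equalities concern constant subspaces, so they hold for all $(K,q)$. The element $t$ is normal in $A_\partial$, and $A_\partial/tA_\partial$ is a domain by Corollary~\ref{domain}. So the $t$-adic order is a valuation. It satisfies (i), and then (ii) and (iii) follow from the classical case.
\end{proof}

\subsection{}\label{restrict}
We attach a finite set of valuations of $\cS_\tau$ to $\tau$.

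For $\tau=X_I(y,z)$ take all the $\ord_\partial$. For each $\alpha\in\pi\setminus I$ add the valuation whose value on $f$ is the least $(\la,\alpha^\vee)$ over the degrees $\la$ occurring in $f$.

For $S^w$ and $\check S^w$ take the $\ord_\partial$ of the atoms $y_1\le w$ and the coatoms $z_1\ge w$. For $\check S^w$ extend them from degree zero by $\ord_\partial\sum f_\nu t^\nu=\min\ord_\partial f_\nu$. The order of $c_w^\rho$ is zero at these atoms and coatoms, and positive at the others.

Denote any valuation in the set by $\ord_\partial$. In all three cases Lemma~\ref{val} gives
\begin{equation}\label{order}
\cS/Q_\tau=\{f\in\cS_\tau\mid\ord_\partial f\ge0\text{ for all }\partial\}.
\end{equation}
Let $Q_\partial\subset\cS$ be the ideal given by $\ord_\partial>0$. For $R^+$ it is $Q_I(y_1,z)$, $Q_I(y,z_1)$ or $Q_{I\cup\{\alpha\}}(y,z)$. For $S^w$ and $\check S^w$ it is the least element of a stratum.

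Let $\tau'$ be a stratum with $Q_\tau\subseteq Q_{\tau'}$. Write $\partial\succeq\tau'$ if $Q_\partial\subseteq Q_{\tau'}$. This relation is explicit by \ref{closure} and \ref{translate}. Put
$$Z_{\tau\tau'}=\{\zeta\in Z_\tau\mid\ord_\partial\zeta\ge0\text{ for all }\partial\succeq\tau'\}.$$
A bar will denote the map $\cS/Q_\tau\to\cS_{\tau'}$.

\begin{lem}
There is a unique homomorphism $\res:Z_{\tau\tau'}\to Z_{\tau'}$ such that $\overline{b\zeta}=\bar b\res\zeta$ whenever $b$ and $b\zeta$ lie in $\cS/Q_\tau$.
\end{lem}
\begin{proof}
Let $J$ be the product of the $Q_\partial$ with $\partial\not\succeq\tau'$. By \ref{closure} and \ref{translate} no prime of $\tau'$ contains $J$, so $J$ generates the unit ideal of $\cS_{\tau'}$. For $\zeta\in Z_{\tau\tau'}$, \eqref{order} gives $J^n\zeta\subseteq\cS/Q_\tau$ for some $n$. So there are elements $b$ as in the statement with $\bar b\ne0$.

For two such elements $b,b'$ and any $a\in\cS/Q_\tau$ we have $(b\zeta)ab'=ba(b'\zeta)$. Hence $\res\zeta=\bar b^{-1}\,\overline{b\zeta}$ is independent of $b$ and central in $\Fract\cS_{\tau'}$. It multiplies $\bar J^n$ into $\cS_{\tau'}$, so it lies in $Z_{\tau'}$. Taking $b$ in a high power of $J$ shows that $\res$ is a homomorphism.
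\end{proof}

\subsection{}\label{glue}
\begin{thm}
Let $K$ and $q$ be arbitrary, and let $\tau,\tau'$ be strata of $R^+$, $S^w$ or $\check S^w$. Take $\fn\in\Spec Z_\tau$, and let $\fp'\in\tau'$ lie over $\fn'\in\Spec Z_{\tau'}$. Then $\fp'$ contains a prime $\fp\in\tau$ lying over $\fn$ if and only if
$$Q_\tau\subseteq Q_{\tau'}\qquad\text{and}\qquad\res(\fn\cap Z_{\tau\tau'})\subseteq\fn'.$$
If $N$ is infinite or odd, exactly one prime of $\tau$ lies over $\fn$. The criterion then gives all inclusions in $\Spec\cS$, and hence its topology. If $N$ is even, the primes over $\fn$ are conjugate under $\Z_2^l$.
\end{thm}
\begin{proof}
The assertions on the primes over $\fn$ were proved in \ref{generic} and \ref{centre}. Inclusions determine the topology because $\cS$ is noetherian.

Suppose $\fp\subseteq\fp'$. Then $Q_\tau\subseteq Q_{\tau'}$ by \ref{closure} and \ref{translate}. For $\zeta\in\fn\cap Z_{\tau\tau'}$ we have $J^n\zeta\subseteq\fp/Q_\tau$. Since $J^n$ generates the unit ideal of $\cS_{\tau'}$, it follows that $\res\zeta\in\fn'$.

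Conversely, assume the two conditions.

\emph{The case $N<\infty$.} Let $\mathfrak a\subset\cS$ be the intersection of the finitely many primes of $\tau$ over $\fn$, and take $f\in\mathfrak a/Q_\tau$. By \ref{centre}, the reduced characteristic polynomial
$$T^d+\zeta_1T^{d-1}+\dots+\zeta_d$$
of $f$ has coefficients in $Z_\tau$. Some power of $f$ lies in $\fn(\cS_\tau)_\fn$. So the roots of this polynomial are integral over the ideal $\fn(Z_\tau)_\fn$, and all $\zeta_i$ lie in $\fn$.

By Wedderburn's factorization theorem the polynomial is a product of factors $T-f_j$, with each $f_j$ conjugate to $f$ in $\Fract\cS_\tau$. A valuation is invariant under conjugation, so $\ord_\partial\zeta_i\ge0$ for all $\partial$. By \eqref{order}, $\zeta_i\in\cS/Q_\tau$, and by hypothesis $\bar\zeta_i=\res\zeta_i\in\fn'$. Therefore $f^d\in\fp'/Q_\tau$.

A noetherian prime ring has no nonzero nil ideal. So $\fp'$ contains $\mathfrak a$, and hence one of the primes over $\fn$.

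\emph{The case $N=\infty$.} Let $\fp$ be the prime over $\fn$ and take $f\in\fp/Q_\tau\subseteq\fn\cS_\tau$. The monomials of $Z_\tau$ are units lying in distinct homogeneous components. Choose one component of $\cS_\tau$ in each orbit under multiplication by these units. Then
$$f=\sum_kb_k\zeta_k,\qquad\zeta_k\in\fn,$$
where the $b_k$ lie in the chosen components. We may take the $b_k$ to be distinct elements of the basis of \ref{constant}. For $S^w$ we multiply that basis on the left by a single $c_w^{-\la}$, and for $\check S^w$ we also multiply it on the right by $\check T$.

Expand each $\zeta_k$ in monomials $\chi$. By Lemma~\ref{val}(i), $\ord_\partial f$ is the least order of the terms $b_k\chi$ that occur. By \eqref{order} each such term lies in $\cS/Q_\tau$.

Fix $k$. If all terms of $b_k\zeta_k$ map to zero in $\cS_{\tau'}$, then $b_k\zeta_k\in\fp'/Q_\tau$. Otherwise choose a term $b=b_k\chi$ with $\bar b\ne0$ and write $b_k\zeta_k=b\zeta$, where $\zeta=\chi^{-1}\zeta_k\in\fn$. For $\partial\succeq\tau'$ we have $\ord_\partial b=0$, so $\zeta\in Z_{\tau\tau'}$. Then $\overline{b\zeta}=\bar b\res\zeta\in\fn'\cS_{\tau'}$, and again $b_k\zeta_k\in\fp'/Q_\tau$. Hence $\fp\subseteq\fp'$.
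\end{proof}

\subsection{}\label{explicit}
Call $N<\infty$ \emph{good} if it is odd and prime to the coefficients of the highest roots of $\fg$. For such $N$, the quotient of the coroot lattice by the span of any set of coroots has torsion prime to $N$ (cf.\ \cite[3.4]{DKP}).

For $y\le y'\le z'\le z$, let $L$ be the lattice of all $\nu\in P$ which satisfy $y\nu-z\nu\in NQ$ and are orthogonal to the roots $\beta_\partial$ of the atoms of $[y,y']$ and of the coatoms of $[z',z]$.

\begin{cor}
Let $N$ be good, $\fp\in X_\emptyset(y,z)$ and $\fp'\in X_\emptyset(y',z')$. Then $\fp\subseteq\fp'$ if and only if $y\le y'$, $z'\le z$ and
$$\sum_{\nu\in L}\Fr(g_\nu)\,c_y^\nu c_z^\nu\in\fp A(y,z)\quad\Longrightarrow\quad\sum_{\nu\in L}\Fr(g_\nu)\,c_{y'}^\nu c_{z'}^\nu\in\fp'A(y',z')$$
for all finite families of classical functions $g_\nu\in R^{(1)}$.
\end{cor}
\begin{proof}
We may assume $y\le y'\le z'\le z$. Put $\zeta_\nu=c_y^\nu c_z^\nu$. By \eqref{braid} it is central when $y\nu-z\nu\in NQ$. Grade $Z_\tau$ by the degree modulo $NP$. By the proof of Proposition~\ref{frob} and the normality of $A^{(1)}$, the zero component is $\Fr A^{(1)}$ and the components are the spaces $\zeta_\nu\Fr A^{(1)}$ with $y\nu-z\nu\in NQ$.

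The map $\Fr$ sends $t$ to $t^N$ and is injective modulo $Q(\partial)$. Therefore
$$\ord_\partial(\zeta_\nu\Fr g)=(\nu,\beta_\partial^\vee)+N\ord_\partial g.$$
Let $Z_1$ be the sum of the components of $Z_{\tau\tau'}$ with $\nu\in L+NP$. As $N$ is good, these are exactly the components with $N\mid(\nu,\beta_\partial^\vee)$ for all $\partial\succeq\tau'$. An element $\zeta$ of any other component has $\ord_\partial\zeta>0$ for some $\partial\succeq\tau'$. So $\res\zeta=0$, while $\zeta^N\in Z_1$. It follows that $\res^{-1}\fn'$ is the only prime of $Z_{\tau\tau'}$ over its contraction to $Z_1$. By going up, the condition of Theorem~\ref{glue} may be tested on $Z_1$.

Multiplication by $\Fr(c_{y'}^\la c_{z'}^\la)$, with $\la$ large, brings any element of $Z_1$ to the form displayed in the statement. This factor restricts to a unit. It remains to show that $\res\zeta_\nu=c_{y'}^\nu c_{z'}^\nu$ for $\nu\in L$.

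For large $\la$ the two basis elements $c_y^{\pm\nu}c_{y'}^\la$ lie in $R/Q(y,z)$, by Lemma~\ref{val}. Their product is a nonzero multiple of $c_{y'}^{2\la}$, so neither lies in the image of $Q(y')^-$. Their weights are therefore at most $y'(\la\pm\nu)$, which forces $y\nu=y'\nu$. So $c_y^\nu c_{y'}^\la$ is the extremal basis element $c_{y'}^{\la+\nu}$, and its two factors commute by \eqref{braid}. The same holds for $z$ and $z'$. Hence $c_{y'}^\la\zeta_\nu c_{z'}^\la=c_{y'}^{\la+\nu}c_{z'}^{\la+\nu}$, which gives the formula for $\res\zeta_\nu$.
\end{proof}

\subsection{}\label{even}
\begin{exa}
Let $N$ be even, $\fg=\mathfrak{sl}_3$ and $\tau=X_\emptyset(e,s_1s_2s_1)$. Take the path $(e,s_1,s_1,e)$. It has $D=\{1\}$, $C=\{2\}$, $\beta_1=\alpha_1$ and $\beta_2=\alpha_1+\alpha_2$. For $\nu=\omega_1-\omega_2$, the element $c^\nu$ is central in the torus with $D'=\emptyset$. The equations $c^\nu=\pm1$ in that torus define two primes $\fp^\pm\in\tau$.

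On this piece the centre of the chart is spanned by monomials $\Omega_1^rv_2^nc^\la$ with $N\mid n$ and $(\la,\alpha_1)$ even. The automorphism $f\mapsto(-1)^{(\deg f,\alpha_1)}f$ fixes these monomials and exchanges $\fp^+$ and $\fp^-$. So the two primes lie over the same central prime. In particular Theorem~\ref{main}(iv) fails for every even $N$.

By \ref{pieces}, $\fp^\pm$ contains
$$\prod_{0\le j<N/2}\bigl(c_e^{\omega_1}\mp q^jc_e^{\omega_2}\bigr).$$
The two sets of scalars $\pm q^j$ are disjoint, so no prime of $X_\emptyset(e,e)=\Spec K[P]$ contains both $\fp^+$ and $\fp^-$. On the other hand $\fp^+$ is homogeneous for the grading $\deg-\wt$, whose positive part is $Q(e)^+$. So $\fp^++Q(e)^+$ contains no $c_e^\la$, and some prime of $X_\emptyset(e,e)$ contains $\fp^+$. Thus for even $N$ the ideal $\fn$ does not determine which primes contain $\fp$.
\end{exa}

\section{Appendix: list of symbols}

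\noindent
\begin{tabular}{ll}
\ref{rings}, \ref{bases}&$N$, $P_I$, $Q_I$, $R$, $\deg$, $\wt$, $c_w^\la$, $Q(w)^\pm$\\
\ref{comm}&$M(y,z)$, $A(y,z)$, $A_I(y,z)$, $C(z)$, $\kappa$, $Q(y,z)$, $Q_I(y,z)$\\
\ref{ore}&$R^w$, $S^w$, $\check S^w$\\
\ref{rankone}, \ref{sl2}&$\tq$, $\cO$, $\bx$, $\psi_1$, $\psi_2$\\
\ref{chart1}, \ref{chart2}&$u$, $v$, $\Omega$, $\cW_\beta$\\
\ref{decomp}, \ref{translate}&$X_I(y,z)$, $X_w(y,z)$, $Y_w(y,z)$, $d_w$\\
\ref{paths}&$\by$, $C$, $D$, $\beta_k$, $\cB_\by$\\
\ref{generic}--\ref{frob}&$\Lambda_I(y,z)$, $\ell_k$, $\Gamma(\by,D')$, $\Gamma_0(\by,D')$, $\Fr$\\
\ref{val}, \ref{restrict}&$\ord_\partial$, $\beta_\partial$, $Z_{\tau\tau'}$, $\res$
\end{tabular}

\begin{thebibliography}{MNTY}
\bibitem[BCL]{BCL} J.~Bell, K.~Casteels, S.~Launois, Primitive ideals in quantum Schubert cells: dimension of the strata, Forum Math. 26 (2014).
\bibitem[BL]{BL} M.~Brion, V.~Lakshmibai, A geometric approach to standard monomial theory, Represent. Theory 7 (2003).
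\bibitem[BG1]{BG1} K.~A.~Brown, K.~R.~Goodearl, Lectures on algebraic quantum groups, Birkh\"auser, 2002.
\bibitem[BG2]{BG2} K.~A.~Brown, K.~R.~Goodearl, Zariski topologies on stratified spectra of quantum algebras, arXiv:1311.0271.
\bibitem[DKP]{DKP} C.~De Concini, V.~G.~Kac, C.~Procesi, Some quantum analogues of solvable Lie groups, arXiv:hep-th/9308138.
\bibitem[De]{De} V.~Deodhar, On some geometric aspects of Bruhat orderings I, Invent. Math. 79 (1985).
\bibitem[Dy]{Dy} M.~Dyer, On the weak order of Coxeter groups, Canad. J. Math. 71 (2019).
\bibitem[GL]{GL} K.~R.~Goodearl, E.~S.~Letzter, The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras, Trans. Amer. Math. Soc. 352 (2000).
\bibitem[GY]{GY} K.~R.~Goodearl, M.~Yakimov, Poisson structures on affine spaces and flag varieties II, Trans. Amer. Math. Soc. 361 (2009).
\bibitem[G]{G} M.~Gorelik, The prime spectrum of a quantum Bruhat cell translate, arXiv:q-alg/9707009.
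\bibitem[J]{J} A.~Joseph, Quantum groups and their primitive ideals, Springer, 1995.
\bibitem[Ka]{Ka} M.~Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993).
\bibitem[Ki]{Ki} Y.~Kimura, Quantum unipotent subgroup and dual canonical basis, arXiv:1010.4242.
\bibitem[LLN]{LLN} S.~Launois, T.~H.~Lenagan, B.~Nolan, Total positivity is a quantum phenomenon: the grassmannian case, arXiv:1906.06199.
\bibitem[LY]{LY} T.~H.~Lenagan, M.~Yakimov, Prime factors of quantum Schubert cell algebras and clusters for quantum Richardson varieties, arXiv:1503.06297.
\bibitem[L]{L} G.~Lusztig, Introduction to quantum groups, Birkh\"auser, 1993.
\bibitem[MR]{MR} J.~C.~McConnell, J.~C.~Robson, Noncommutative Noetherian rings, Wiley, 1987.
\bibitem[MNTY]{MNTY} G.~Muller, B.~Nguyen, K.~Trampel, M.~Yakimov, Poisson geometry and Azumaya loci of cluster algebras, arXiv:2209.11622.
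\bibitem[P]{P} A.~N.~Panov, Irreducible representations of quantum solvable algebras at roots of 1, arXiv:math/0305376.
\bibitem[R]{R} K.~Rietsch, Closure relations for totally nonnegative cells in $G/P$, Math. Res. Lett. 13 (2006).
\bibitem[T]{T} T.~Tanisaki, Affine open covering of the quantized flag manifolds at roots of unity, arXiv:1912.08401.
\bibitem[Y1]{Y1} M.~Yakimov, A classification of $H$-primes of quantum partial flag varieties, arXiv:0910.0997.
\bibitem[Y2]{Y2} M.~Yakimov, Strata of prime ideals of De Concini--Kac--Procesi algebras and Poisson geometry, arXiv:1103.3451.
\end{thebibliography}
\end{document}
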